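\documentclass[11pt,notitlepage]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ta}{\tilde a}

\begin{document}

\title{\bf When is Asymptotically Weyl-Invariant Gravity Viable?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asymptotically Weyl-invariant gravity (AWIG) is a Palatini $f(\R)$ theory that reduces to general relativity at low curvature and to $\R^2$ gravity at high curvature. It has been reported to be free of singularities and to give the four cosmological epochs in the observed order. We examine both claims exactly, for a general Lagrangian, in a flat universe of dust and radiation.

If $f'>0$, as has been required so far, every solution has a curvature singularity at finite proper time. A smooth solution running from the Weyl-invariant regime to the Einstein regime exists if and only if $f'$ has a single zero, this zero is double, and two explicit sign conditions hold. That solution is geodesically complete, and every curvature invariant of its metric is bounded. A cubic Lagrangian meets the conditions and gives all four epochs. We also construct nonsingular models with any number of e-folds of nearly de Sitter expansion, followed by an exact $\Lambda$CDM history. However, the independent connection diverges at the bounce, and we prove that the early acceleration cannot solve the horizon problem.
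\end{abstract}

\section{Introduction}

General relativity agrees with experiment wherever it has been tested~\cite{Will}. Nevertheless, it predicts singularities, it is not perturbatively renormalizable, and it needs extra sources to explain the two periods of cosmic acceleration. Ref.~\cite{C21} lists six requirements for a successor: (i) an Einstein limit, (ii) renormalizability, (iii) unitarity, (iv) stability, (v) freedom from curvature singularities, and (vi) agreement with observation.

Coumbe proposed asymptotically Weyl-invariant gravity (AWIG) with the first four in mind~\cite{C19}. It is a Palatini theory with Lagrangian $\R^{n(\R)}$, where the exponent runs from $1$ to $2$ as the curvature grows. Criteria (v) and (vi) were examined in Ref.~\cite{C21} for one polynomial exponent. Fixed points were studied on slices of constant $\R$, two invariants of the connection were found to be bounded, and the model was judged to appear viable. Later work uses the same exponent and relies on this conclusion~\cite{CR25}, or proposes exponents that reach $2$ only at infinite curvature~\cite{C26}.

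The wider Palatini literature suggests that both criteria are delicate. Sotiriou proposed unifying the two accelerated periods in one $f(\R)$~\cite{Sot05}. Fay, Tavakol and Tsujikawa then asked whether any such theory gives all four epochs. In the families they studied, they could not make a radiation era follow inflation~\cite{FTT}. Singularities at finite scale factor are known in polynomial models~\cite{SSB,SS}. Time-symmetric bounces at a simple zero of $f'$ were found by Barrag\'an, Olmo and Sanchis-Alepuz~\cite{BOS} and studied further in Refs.~\cite{BO,Koi}. Barrag\'an and Olmo also argued, for a single fluid, that a flat bounce in a theory with an Einstein limit needs $f'=0$~\cite{BO}. A symmetric bounce returns to the regime it came from, so it cannot link two different limits of a theory.

We use the following standard. Criterion (v) is met if the metric $g_{\mu\nu}$, to which matter couples, is geodesically complete, and if $\R$ and all scalar polynomials in the Riemann tensor of $g_{\mu\nu}$ and its covariant derivatives are bounded. For criterion (vi) we keep the demand of Refs.~\cite{C21,FTT}: early acceleration, radiation, matter and late acceleration must occur in that order. We add that a single solution must connect the Weyl-invariant regime to the Einstein regime.

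We show that the model of Ref.~\cite{C21} fails this test, as does every model with $f'>0$. We then give necessary and sufficient conditions for a connecting solution to exist, and construct theories that pass the whole test. To our knowledge, the classification and the constructions are new. The second construction answers the question of Ref.~\cite{FTT} affirmatively at the level of the expansion history.

Section~\ref{model} defines the class of theories. Section~\ref{method} reduces their cosmology to one first-order equation. Section~\ref{results} states and derives five results, and section~\ref{discussion} discusses their limits.

\section{Model}\label{model}

We consider the action
\begin{equation}
\mathcal S=\frac1{2\kappa}\int f(\R)\sqrt{-g}\,d^4x+\mathcal S_{\rm matter},
\end{equation}
where $\R=g^{\mu\nu}\R_{\mu\nu}(\Gamma)$, the connection $\Gamma$ is independent and torsionless, and matter couples only to $g_{\mu\nu}$. Primes denote derivatives with respect to $\R$. Define
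\begin{equation}\label{tau}
F\equiv f',\qquad \tau\equiv 2f-\R F .
\end{equation}
We will often use the identities
\begin{equation}\label{ids}
\tau'=F-\R F'=-\R^2\left(\frac F\R\right)',\qquad \left(\frac f{\R^2}\right)'=-\frac{\tau}{\R^3}.
\end{equation}
The function $\tau$ measures the breaking of Weyl invariance, since it vanishes identically only for $f\propto\R^2$.

For $f=\R^{n(\R)}$ we have
\begin{equation}\label{nform}
F=\R^{n-1}\left(n+\R n'\ln\R\right),\qquad \tau=f\left(2-n-\R n'\ln \R\right).
\end{equation}
Ref.~\cite{C21} requires $n=2$ and $n'=0$ at a maximal curvature $\R_0$, which gives $\tau(\R_0)=0$. Ref.~\cite{C26} takes $\R_0=\infty$ instead. To cover both versions, we call $f$ \emph{admissible} if it is $C^1$ for $0\le\R\le\R_0$ and smooth in the interior, if
\begin{equation}
f(0)=-2\Lambda\le0,\qquad F(0)=1,
\end{equation}
and if one of the following holds:
\begin{itemize}
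\item $\R_0$ is finite, $\tau(\R_0)=0$ and $f(\R_0)>0$;
\item $\R_0=\infty$ and $F\to\infty$ as $\R\to\infty$.
\end{itemize}
We call $\R_0$ the \emph{Weyl end}. Exponents that depend on derivatives of $\R$, as also considered in Ref.~\cite{CR25}, do not define $f(\R)$ theories and are not treated here.

We allow a cosmological constant for the following reason. A de Sitter vacuum needs $\tau=0$. If $n'\ge0$ and $n<2$ on $0<\R<1$, Eq.~(\ref{nform}) gives $\tau>0$ there. A monotonic exponent alone therefore has no low-curvature de Sitter vacuum.

The representative exponents of Refs.~\cite{C21} and~\cite{C26} are, respectively,
\begin{equation}\label{old}
n=1+3\R^2-2\R^3\quad(\R_0=1),\qquad\quad n=2-\frac1{1+\R+\R^3}\quad(\R_0=\infty).
\end{equation}
Both are admissible, with $n\ge1$ and $n'\ge0$. On $0<\R<1$ we have $\R^k|\ln\R|\le1/(ke)$, so $\R n'|\ln\R|$ is at most $3/(2e)$ for the first and $2/e$ for the second. Both bounds are below one, so $F>0$ in both models. Indeed, Ref.~\cite{C21} imposes $F>0$ as a condition on the exponent.

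The simplest alternative that we shall study is
\begin{equation}\label{cubic}
f(\R)=\R-\frac{\R^2}{b}+\frac{\R^3}{3b^2}-2\Lambda,\qquad F=\left(1-\frac\R b\right)^2,
\end{equation}
where $b>0$ and $\R_0$ is the largest zero of $\tau$. At $\Lambda=0$ one finds $\R_0=\sqrt3\,b$ and $f(\R_0)=(2-\sqrt3)\R_0$. In the unit for which $\R_0=2-\sqrt3$, this Lagrangian is $\R^{n(\R)}$ with $n(0)=1$, $n(\R_0)=2$ and $n'(0)=n'(\R_0)=0$. These are the four endpoint conditions of Ref.~\cite{C21}.

\section{Method}\label{method}

Where $F\neq0$, the field equations are~\cite{SF}
\begin{equation}\label{fe}
F\R_{\mu\nu}-\tfrac12fg_{\mu\nu}=\kappa T_{\mu\nu},
\end{equation}
with $\Gamma$ the Levi-Civita connection of $\tilde g_{\mu\nu}=Fg_{\mu\nu}$. We take a flat Friedmann-Lema\^itre-Robertson-Walker metric with scale factor $a(t)$ and Hubble rate $H=\dot a/a$. It contains dust and radiation with
\begin{equation}
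\rho_m=M/a^3,\qquad \rho_r=Q/a^4,\qquad M>0,\quad Q\ge0 .
\end{equation}
A \emph{solution} is a pair of smooth functions $a(t)>0$ and $\R(t)$ such that $F\ne0$ on a dense set of times and the field equations hold on that set. This allows bounces of the kind found in Ref.~\cite{BOS}.

The trace of Eq.~(\ref{fe}) ties the scale factor to the curvature:
\begin{equation}\label{trace}
\tau(\R)=\kappa\rho_m,\qquad a=A(\R)\equiv\left(\frac{\kappa M}{\tau}\right)^{1/3},\qquad H=-\frac{\tau'\dot\R}{3\tau}.
\end{equation}
The Friedmann equation is~\cite{FTT}
\begin{equation}\label{fr0}
6F\left(H+\frac{\dot F}{2F}\right)^2=E,\qquad E\equiv f+\tau+2\kappa\rho_r .
\end{equation}
If $f>0$ then $E>0$, so $F$ is never negative along a solution. We may then write $F=\psi^2$ and introduce the Einstein-frame scale factor $\ta=a\psi$. Equation~(\ref{fr0}) becomes
\begin{equation}\label{fr}
\left(\frac{d\ta}{dt}\right)^2=\frac{a^2E}{6}.
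\end{equation}
Thus $\ta$ has no turning point while $F>0$. This is the usual null-energy obstruction to a flat bounce, applied to $\tilde g_{\mu\nu}$.

By Eq.~(\ref{trace}), $\ta^2$ is also a known function of the curvature:
\begin{equation}\label{Z}
\ta^2=Z(\R)\equiv A^2F,\qquad Z'=\frac{A^2\Delta}{3\tau},
\end{equation}
where
\begin{equation}\label{Delta}
\Delta\equiv3\tau F'-2F\tau'=(6f-\R F)F'-2F^2 .
\end{equation}
The function $\xi$ of Refs.~\cite{C21,FTT} equals $(\Delta/2F\tau')^2$. Our method is to compare the monotonicity in time required by Eq.~(\ref{fr}) with the shape of $Z(\R)$.

To construct solutions we also need the converse: where $F>0$ and $E>0$, Eqs.~(\ref{trace}) and~(\ref{fr}) imply all the field equations. Consider
\begin{equation}\label{ef}
G_{\mu\nu}(\tilde g)=\frac{\kappa T_{\mu\nu}}F-\frac{\R F-f}{2F^2}\,\tilde g_{\mu\nu}.
\end{equation}
Given $\tau=\kappa\rho_m$, its trace identifies $\R$ with the Palatini scalar, and it is then equivalent to Eq.~(\ref{fe}). Its source is a perfect fluid with
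\begin{equation}\label{fluid}
\kappa\tilde\rho=\frac E{2F^2},\qquad
\kappa(\tilde\rho+\tilde p)=\frac{\tau+\frac43\kappa\rho_r}{F^2},\qquad
\kappa(\tilde\rho-3\tilde p)=\frac\R F .
\end{equation}
Equation~(\ref{fr}) is the Friedmann equation for this fluid. The fluid is conserved, because $\rho_r/F^2=Q/\ta^4$ and, using $F\,d\R=d\tau+\R\,dF$,
\begin{equation}
d\left(\frac{f+\tau}{2F^2}\right)=\frac{d\tau}{F^2}-\frac{3\tau\,dF}{2F^3}=-\frac{3\tau}{F^2}\,d\ln|\ta| .
\end{equation}
Since $d\ta/dt\neq0$, the remaining component of Eq.~(\ref{ef}) follows.

Multiplying Eq.~(\ref{ef}) by $F$ and writing it in terms of $g_{\mu\nu}$ gives
\begin{equation}\label{reg}
\psi^2G_{\mu\nu}-2\psi\nabla_\mu\nabla_\nu\psi+4\nabla_\mu\psi\nabla_\nu\psi
+g_{\mu\nu}\left[2\psi\Box\psi-(\nabla\psi)^2\right]
=\kappa T_{\mu\nu}-\tfrac12(\R F-f)g_{\mu\nu}.
\end{equation}
If $\psi$ passes smoothly through zero, this equation holds there too, by continuity, with no distributional source.

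Finally, the Kretschmann scalar of $g_{\mu\nu}$ is
\begin{equation}\label{K}
K=12\left[(\dot H+H^2)^2+H^4\right]\ge12H^4 ,
\end{equation}
and the deceleration parameter is $q=-1-\dot H/H^2$.

\section{Results}\label{results}

We begin with the models considered so far.

\medskip\noindent
\textbf{Result 1.} \emph{Let $f$ be admissible with $F>0$ throughout its domain. Then every inextendible solution ends, in one time direction, after a finite proper time, and $K$ is unbounded there. If $\R_0$ is finite, this happens at finite density, and no solution runs from $\R_0$ to another zero of $\tau$.}

\medskip
Admissibility gives $F\ge F_{\min}>0$. Also $f=(\tau+\R F)/2>0$ along a solution, so $E>\tau$. By Eq.~(\ref{fr}), $\ta=a\sqrt F$ is strictly monotonic, and we orient time so that it increases. Before any given time $t_1$,
\begin{equation}
a\le a_{\max}\equiv\frac{\ta(t_1)}{\sqrt{F_{\min}}},\qquad
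\frac{d\ta}{dt}\ge\left(\frac{\kappa M}{6a_{\max}}\right)^{1/2}.
\end{equation}
As $\ta$ is positive, the solution must begin at a finite time $t_s$.

The product $Z'\dot\R=2\ta\,d\ta/dt$ never vanishes, so $\R$ is monotonic and has a limit $\R_s$ as $t\to t_s$. The bound $\tau\ge\kappa M/a_{\max}^3$ excludes $\R_s=0$, and it excludes $\R_s=\R_0$ when $\R_0$ is finite. Two cases remain.

If $\R_s=\infty$, then $F\to\infty$. Hence $a=\ta/\sqrt F\to0$ in finite time, and $H$ is unbounded.

Otherwise $\R_s$ is an interior point with $\tau>0$. If $Z'(\R_s)$ were nonzero, Eq.~(\ref{fr}) would be a regular differential equation for $\R$ at that point, and the solution could be extended. So $\Delta(\R_s)=0$ and $|\dot\R|\to\infty$. Moreover $\tau'(\R_s)\ne0$. For if $\Delta$ and $\tau'$ both vanished, Eq.~(\ref{Delta}) would give $F'=0$, and then $\tau'=F>0$, a contradiction. Equation~(\ref{trace}) now shows that $|H|\to\infty$.

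In both cases $K$ is unbounded by Eq.~(\ref{K}). Lastly, $\ta\to\infty$ as $\R$ approaches a zero of $\tau$, and a monotonic function cannot tend to $+\infty$ in both time directions. This establishes Result~1.

Both models in Eq.~(\ref{old}) are therefore singular for all initial data containing dust. The singularity at finite density is of the ``freeze'' type found for polynomial Lagrangians in Refs.~\cite{SSB,SS}. It escaped the tests of Ref.~\cite{C21} for two reasons. The invariants examined there are algebraic functions of $\R$ and the densities, so they stay finite when $\dot\R$ diverges. In addition, the phase portraits treat $\R$ as an independent coordinate, whereas Eq.~(\ref{trace}) fixes it in terms of $\rho_m$.

\medskip
We now ask which theories do connect the two regimes. The Weyl end must be finite if $\R$ is to be bounded. Suppose that $\tau$ also vanishes at a low curvature $\R_\Lambda$, with $0<\R_\Lambda<\R_0$, and let $J=(\R_\Lambda,\R_0)$. We assume that $f$ is smooth and positive on the closure of $J$, so that $F=2f/\R>0$ at both ends.

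We also assume that $\sigma\equiv\tau/\tau'$ extends smoothly to both ends. This holds for any zero of finite order, and also for $\tau\propto\exp[-\ell/(\R_0-\R)]$ with $\ell>0$. The extension vanishes at the ends, because $\ln|\tau|$ is unbounded there.

A \emph{complete history} is a solution defined for all real $t$, with $\R\to\R_0$ as $t\to-\infty$ and $\R\to\R_\Lambda$ as $t\to+\infty$.

\medskip\noindent
\textbf{Result 2.} \emph{A complete history exists if and only if}
\begin{itemize}
\item[(a)] \emph{$\tau>0$ on $J$;}
\item[(b)] \emph{$F$ has exactly one zero $\R_b$ in $J$, and $F'(\R_b)=0<F''(\R_b)$;}
\item[(c)] \emph{$\Delta$ has no zero in $J$ other than $\R_b$.}
\end{itemize}
\emph{In that case, for each $M$ and $Q$, it is the only inextendible solution with $\R\in J$, up to translation and reversal of time, and it satisfies criterion (v). It starts with $H\to-\sqrt{\R_0/12}$, bounces at $\R_b$, and then expands forever with $H\to\sqrt{\R_\Lambda/12}$.}

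\medskip
We first show necessity. Since $\tau>0$ along the solution, $\R(t)$ never equals either end of $J$. Its range is therefore exactly $J$, which gives (a).

Let $z(t)=a^2F\ge0$, a smooth function. Equation~(\ref{fr}) reads $\dot z^2=Gz$, with $G=\frac23a^2E>0$. Where $z>0$ we have $\dot z\ne0$, and differentiating gives
\begin{equation}\label{zdd}
\ddot z=\frac G2+\frac{\dot G\dot z}{2G}.
\end{equation}
By continuity this holds at all times. Hence the critical points of $z$ are exactly its zeros, and $\ddot z>0$ at each of them.

Now $z\to\infty$ as $t\to\pm\infty$, so $z$ has a minimum, which must be a zero. Two zeros would enclose a positive maximum, so there is exactly one, at a time $t_b$. It follows that $F\ge0$ on $J$, with the single zero $\R_b=\R(t_b)$. This is an interior minimum, so $F'(\R_b)=0$. Therefore
\begin{equation}\label{cross}
0<\ddot z(t_b)=a^2F''(\R_b)\,\dot\R(t_b)^2 ,
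\end{equation}
which gives (b). At all other times $Z'\dot\R=\dot z\ne0$, which gives (c).

For sufficiency, (b) implies that
\begin{equation}
\psi=\mathrm{sgn}(\R_b-\R)\sqrt F
\end{equation}
is smooth on the closure of $J$, with $\psi'(\R_b)<0$. Define $P\equiv\psi\tau'-3\tau\psi'$. Then
\begin{equation}\label{P}
\Delta=-2\psi P,\qquad (A\psi)'=-\frac{AP}{3\tau}.
\end{equation}
We have $P(\R_b)>0$, and $P$ has no zero elsewhere by (c). So $P>0$ on $J$. Equations~(\ref{trace}) and~(\ref{fr}) are then solved by $a=A(\R)$ and
\begin{equation}\label{ode}
\dot\R=-\frac{3\tau}P\sqrt{\frac E6},\qquad H=\frac{\tau'}P\sqrt{\frac E6}.
\end{equation}
The first equation is autonomous, with a smooth and strictly negative right-hand side on $J$. By section~\ref{method}, it gives a solution of the full field equations.

Near either end of $J$, put $u=1/a$. The equations become
\begin{equation}\label{ends}
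\dot\R=-3\sigma H,\qquad \dot u=-Hu,\qquad
H=\frac{\sqrt{(f+\tau+2\kappa Qu^4)/6}}{\psi-3\sigma\psi'} .
\end{equation}
This system is smooth in $(\R,u)$ up to and including the end point, where $u=0$, and that point is an equilibrium. Each end is thus approached only in infinite time, with $H^2\to f/(6F)=\R/12$ and with $H$ taking the sign of $\psi$.

Every time derivative of $H$ is a smooth function of $(\R,u)$ near the ends, and a smooth function of $\R$ in between. All of them are therefore bounded. In the comoving orthonormal frame, the components of the Riemann tensor and its covariant derivatives are polynomials in $H$ and its derivatives, so all the invariants are bounded.

Since $\tau$ is bounded, $a$ has a positive lower bound. Along a geodesic with affine parameter $s$ and conserved momentum $p$,
\begin{equation}
\left(\frac{dt}{ds}\right)^2=\frac{p^2}{a^2}+\text{const},\qquad \left|\frac{d\mathbf x}{ds}\right|=\frac p{a^2}.
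\end{equation}
Both quantities are bounded and $t$ ranges over the whole real line, so every geodesic is complete.

At $\R_b$ we have $\tau'=0$ and $\tau''=-\R_bF''<0$, so $a$ has a nondegenerate minimum. For $\R<\R_b$, Eq.~(\ref{P}) gives $\Delta<0$. This implies $\tau'>0$, by Eq.~(\ref{ids}) when $F'\le0$ and by Eq.~(\ref{Delta}) when $F'>0$. Hence $H>0$ after the bounce.

Finally, any solution in $J$ obeys Eq.~(\ref{ode}) up to a sign. By Eq.~(\ref{cross}) we have $\dot\R\neq0$ at $\R_b$, so the sign cannot change. This proves uniqueness and establishes Result~2.

In these solutions $\ta$ passes through zero while $a$ stays finite. That a singularity of the Einstein frame can be a regular moment of the Jordan frame is known in scalar-tensor gravity~\cite{Kam}. What the double zero adds is that $\R$ crosses $\R_b$ and does not turn back.

\medskip
We next apply Result~2 to the cubic Lagrangian. Let $H_\Lambda$ and $q_\Lambda$ denote the Hubble rate and deceleration parameter of the $\Lambda$CDM model with the same $\rho_m$, $\rho_r$ and $\Lambda$.

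\medskip\noindent
\textbf{Result 3.} \emph{Take the Lagrangian~(\ref{cubic}) with $0<\lambda\equiv\Lambda/b\le1/100$, and let $x=\R/b$. Every inextendible solution is a complete history or its time reverse, and}
\begin{equation}\label{Hcubic}
H=\frac{1-x^2}{1+2x-x^2-12\lambda}\left[\frac b6\left(2x-x^2-6\lambda\right)+\frac{\kappa\rho_r}3\right]^{1/2}.
\end{equation}
\emph{The bounce is at $x=1$. After it, $q<-1$ for $\frac12\le x<1$, while for $x\le\frac1{10}$}
\begin{equation}\label{bounds}
\left|H/H_\Lambda-1\right|\le4x,\qquad |q-q_\Lambda|\le9x .
\end{equation}

\medskip
Here $\tau=b\mu$, with $\mu=x-x^3/3-4\lambda$. On $x\geq0$ this is positive exactly between two simple zeros, which lie on either side of $x=1$. On the closed interval between them, $2f=\tau+\R F>0$. With $\psi=1-x$ we find
\begin{equation}
P=(1-x)^2(1+x)+3\mu=1+2x-x^2-12\lambda,\qquad E=b(2x-x^2-6\lambda)+2\kappa\rho_r .
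\end{equation}
The first form of $P$ is manifestly positive. So (a)--(c) hold, and Eq.~(\ref{ode}) gives Eq.~(\ref{Hcubic}).

Differentiating Eq.~(\ref{Hcubic}), with $dx/d\ln a=-3\mu/(1-x^2)$, gives
\begin{equation}
q=-1+S-U,\qquad S=\frac1E\left(\frac{3\tau}{1+x}+4\kappa\rho_r\right),\qquad
U=\frac{6\mu x}{(1-x^2)^2}+\frac{6\mu}{(1+x)P}.
\end{equation}
Since $f\ge\tau/2$, we have $E\ge\frac32\tau+2\kappa\rho_r$, and so $S\le2$. For $\frac12\le x<1$ we have $\mu>0.4$, so the first term of $U$ exceeds $2$. Hence $q<-1$ on this range.

Now let $x\le\frac1{10}$. From $\mu\le x$ and $(1+x)P\ge(1-x^2)^2$ we get $0\le U\le7x$. Put $E_\Lambda=6H_\Lambda^2=2(\tau+\kappa\rho_r+\Lambda)$. Then
\begin{equation}
E_\Lambda-E=b\left(x^2-\tfrac23x^3\right),\qquad E_\Lambda\ge\tfrac12(\tau+4\Lambda)=\tfrac b2\left(x-\tfrac13x^3\right),
\end{equation}
so $1-2x\le E/E_\Lambda\le1$. The $\Lambda$CDM value of $S$ is $S_\Lambda=1+q_\Lambda=(3\tau+4\kappa\rho_r)/E_\Lambda\le2$. The ratio $S/S_\Lambda$ lies between $1/(1+x)$ and $1/(1-2x)$, so $-2x\le S-S_\Lambda\le5x$. Together with the bound on $U$, this gives the second inequality in Eq.~(\ref{bounds}).

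For the first inequality, $\mu>0$ implies $12\lambda\le3x$, so $P-(1-x^2)$ lies between $-x$ and $2x$. Therefore $H/H_\Lambda=[(1-x^2)/P]\sqrt{E/E_\Lambda}$ lies between $1-3.1x$ and $1+1.2x$. This establishes Result~3.

To see that criterion (vi) is met, fix the observed $\Lambda$CDM parameters and a redshift $z_1$ deep in the radiation era. If $b\ge10^4[\kappa\rho_m(z_1)+4\Lambda]$, both errors in Eq.~(\ref{bounds}) are below $10^{-3}$ at all later times. The accelerated expansion after the bounce is then followed by the standard radiation, matter and de Sitter eras.

\medskip
The cubic model has two weaknesses. Its early acceleration is brief, and it is only tangent to $\R^2$ gravity at $\R_0$. Both can be removed.

\medskip\noindent
\textbf{Result 4.} \emph{Fix $\Lambda>0$, $\R_1>4\Lambda$, $N>0$ and $0<\epsilon<1$. There is a smooth Lagrangian on $[0,\infty)$ that satisfies (a)--(c), with}
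\begin{equation}\label{two}
f=\R-2\Lambda\quad\text{for }\R\le\R_1,\qquad\quad f=\R^2/\R_0\quad\text{for }\R\ge\R_0 .
\end{equation}
\emph{For all $M$ and $Q$, its complete history is exactly $\Lambda$CDM once $\R\le\R_1$. Between the bounce and that time, there are $N$ consecutive e-folds of expansion with $|q+1|\le\epsilon$.}

\medskip
The construction uses the fact that conformally related metrics can have very different expansion histories (see, for example, Ref.~\cite{DS}). We build $f$ in three steps, moving upwards in curvature. Changing $M$ only rescales $a$, so we may fix its value.

\emph{The inflationary range.} Define $a_1$ by $\R_1=4\Lambda+\kappa M/a_1^3$, and take $0<a_2<e^{-N}a_1$. Choose a smooth function $\theta(a)$ with values in $(0,1]$ such that
\begin{equation}
\theta=1\quad\text{for }a\ge a_1,\qquad\quad \theta=\epsilon a_2/a\quad\text{for }a_2\le a\le e^Na_2 .
\end{equation}
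Let $\ta(a)$ solve $d\ln\ta/d\ln a=\theta$, with $\ta=a$ for $a\ge a_1$. Define
\begin{equation}\label{recon}
W=4\Lambda+3\kappa M\int_a^\infty\frac{ds}{\ta(s)^4},\qquad
F=\frac{\ta^2}{a^2},\qquad \R=FW,\qquad
f=\frac12\left(\frac{\kappa M}{a^3}+\R F\right).
\end{equation}
As $a$ increases, $F$ does not increase and $W$ strictly decreases. So $d\R/da<0$, and $f$ is a smooth function of $\R$. Since $d(\kappa M/a^3)=F^2dW$, we obtain
\begin{equation}
df=F^2dW+FW\,dF=F\,d\R .
\end{equation}
Thus $f'=F>0$ and $\tau=\kappa M/a^3>0$, as consistency requires. For $a\ge a_1$ the construction gives $f=\R-2\Lambda$, and we keep this form for $\R\le\R_\Lambda=4\Lambda$. Because $Z=\ta^2$ decreases with $\R$ at a nonzero rate, $\Delta<0$.

Let $d\tilde t=\psi\,dt$ be the Einstein-frame time, and let $\tilde q=\frac12(1+3\tilde p/\tilde\rho)$ be the corresponding deceleration parameter. Equation~(\ref{fluid}) gives $-1\le\tilde p/\tilde\rho\le\frac13$, so $|\tilde q|\le1$ for every $Q$. From $d\ta/d\tilde t=\theta\dot a$ we obtain the exact relation
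\begin{equation}
q=\frac{d\ln\theta}{d\ln a}+\theta\tilde q .
\end{equation}
On $a_2\le a\le e^Na_2$ the first term is $-1$ and $\theta\le\epsilon$. Hence $|q+1|\le\epsilon$ for $N$ e-folds.

\emph{The approach to the bounce.} We keep this Lagrangian up to $\R_2=\R(a_2)$. By Eq.~(\ref{Delta}), the condition $\Delta<0$ is the upper bound
\begin{equation}\label{open}
F'<\frac{2F^2}{3\tau+2\R F},
\end{equation}
whose right-hand side is positive and continuous in $(\R,f,F)$. On a short interval above $\R_2$, use a smooth cutoff to interpolate from $F'$ to a negative constant. The new $F'$ is at most the larger of zero and the old $F'$. If the interval is short enough, $f$ and $F$ change so little that Eq.~(\ref{open}), $F>0$ and $\tau>0$ all persist.

Then continue $F$ smoothly, with $F>0$ and $F'<0$, up to a point $\R_b$ near which $F=k(\R-\R_b)^2$ for some $k>0$. Below $\R_b$ we have $\tau'=F-\R F'>0$, so $\tau>0$ and $\Delta<0$. Just above $\R_b$ we have $\tau'=-k(\R^2-\R_b^2)<0$.

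\emph{The Weyl end.} Let $f_b=f(\R_b)=\tau(\R_b)/2$, and choose $\R_0>\max\{\R_b,\,f_b,\,\R_b^2/f_b\}$. Continue $\tau$ smoothly from a small neighbourhood of $\R_b$ so that $\tau'<0$ on $(\R_b,\R_0)$. Take it proportional to $\exp[-\ell/(\R_0-\R)]$ just below $\R_0$, with $\ell>0$ fixed, and zero above $\R_0$. Define $f$ from $\tau$ by the second identity in Eq.~(\ref{ids}).

By the first identity, $F/\R$ increases from zero on $(\R_b,\R_0)$. So $F>0$ and $F'>0$ there, and Eq.~(\ref{Delta}) gives $\Delta>0$. Conditions (a)--(c) now hold. For $\R\ge\R_0$ we have $f=c\R^2$, where
\begin{equation}
c=\frac{f_b}{\R_b^2}-\int_{\R_b}^{\R_0}\frac{\tau}{\R^3}\,d\R .
\end{equation}
The allowed functions $\tau$ form a convex set, whose members can be made arbitrarily close in the mean to either $0$ or $2f_b$. Hence $c$ takes every value in $(f_b/\R_0^2,\,f_b/\R_b^2)$. By the choice of $\R_0$, this interval contains $1/\R_0$. This establishes Result~4.

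In the unit $\R_0=1$ of Ref.~\cite{C21}, the exponent $n=\ln f/\ln\R$ of this theory is smooth for $\R\ge\R_\Lambda$ and equals $2$ for all $\R\ge1$. It is not claimed to be monotonic. The theory meets the high-curvature conditions of both Ref.~\cite{C21} and Ref.~\cite{C26}. Taking $\R_1$ deep in the radiation era gives all four epochs, with an inflationary phase of any length and no inflaton.

\medskip
During this inflation $\ta$ grows by less than a factor $e^\epsilon$, so the expansion is almost entirely a Weyl rescaling. Such a rescaling leaves light cones unchanged. The resulting limitation applies to every complete history.

\medskip\noindent
\textbf{Result 5.} \emph{Consider a complete history with $Q>0$, and let $\R_1\in J$. The total conformal time $\eta_1=\int dt/a$ spent at $\R\ge\R_1$, including the whole contracting phase, obeys}
\begin{equation}\label{hor}
\eta_1\le4\left[\frac{72\,f(\R_1)}{\kappa Q\,\R_1^2}\right]^{1/4}.
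\end{equation}

\medskip
Since $\tau>0$, we have $0\le F\le2f/\R$, and Eq.~(\ref{ids}) shows that $\R^2/f$ increases with $\R$. In conformal time $\eta$, Eq.~(\ref{fr}) therefore gives, for $\R\ge\R_1$,
\begin{equation}
\left(\frac{d\ta}{d\eta}\right)^2=\frac{\kappa Q}3+\frac{f+\tau}{6F^2}\,\ta^4\ \ge\ \frac{\kappa Q}3+\frac{\R_1^2}{24f(\R_1)}\,\ta^4 .
\end{equation}
The signed scale factor $\ta$ is monotonic. Integrating over all its real values, and using $\int_{-\infty}^{\infty}(1+s^4)^{-1/2}ds\le4$, establishes Result~5.

Set $a=1$ today, and suppose that $f=\R-2\Lambda$ back to redshift $z_1$. Equation~(\ref{hor}) then gives
\begin{equation}
H_0\eta_1\le4\left[\frac8{\Omega_r\Omega_m(1+z_1)^3}\right]^{1/4}.
\end{equation}
For $\Omega_m=0.3$, $\Omega_r=9\times10^{-5}$ and $z_1=10^9$, the right-hand side is below $2\times10^{-5}$. Solving the horizon problem requires $H_0\eta_1$ of order one.

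\section{Discussion}\label{discussion}

The outcome is summarised in Tab.~\ref{tab}. The condition $f'>0$, used in Ref.~\cite{C21} to select acceptable exponents, guarantees a singularity. The theories that connect their two limits lie on the boundary of that condition, where $f'$ touches zero without changing sign. Among them are explicit models that satisfy criteria (v) and (vi) as set out in the introduction.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|}
\hline
Lagrangian & Flat cosmology with dust and radiation\\ \hline\hline
$f'>0$ everywhere & Every solution is singular\\ \hline
$f'$ changes sign in $J$ & No solution joins the two ends\\ \hline
Conditions (a)--(c) hold & A unique, nonsingular complete history\\ \hline
Any of (a)--(c) fails & No complete history\\ \hline
\end{tabular}
\caption{Cosmology of AWIG according to the behaviour of $f'$.}
\label{tab}
\end{table}

These results do not establish AWIG as a replacement for general relativity, for several reasons.

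Firstly, the regular object is the metric $g_{\mu\nu}$. On the bounce slice $\tilde g_{\mu\nu}$ degenerates, and the independent connection diverges. So do the invariants $\R/f'$ and $\R_{\mu\nu}\R^{\mu\nu}/f'^2$ examined in Ref.~\cite{C21}, although Eq.~(\ref{reg}) remains valid. Result~2 shows that no complete history avoids this.

Secondly, we have treated only homogeneous and isotropic solutions. In a Bianchi~I universe the shear scales as $1/(a^3f')$, so it diverges at a zero of $f'$~\cite{BO}. Scalar perturbations were found to diverge at the bounce of the quadratic model~\cite{Koi}. Results~1 and~2 thus expose a conflict between criteria (iv) and (v): the zero of $f'$ that removes the isotropic singularity is also the point at which anisotropy diverges.

Thirdly, the double zero imposes one exact relation among the couplings, and we know of no symmetry that protects it. The dust is also essential. For pure radiation at a simple zero of $\tau$, the curvature $\R$ is constant and the usual big bang returns.

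Finally, Result~5 shows that the sequence of four epochs is a weaker test than it appears. A theory can have arbitrarily long inflation, followed by an exact radiation era, and still leave the horizon problem untouched.

Further progress therefore seems to require leaving the $f(\R)$ class or enlarging the matter sector. A natural step is to include $\R_{(\mu\nu)}\R^{(\mu\nu)}$. This term also gives a Weyl-invariant Palatini action in four dimensions, and it is known to allow regular anisotropic bounces~\cite{BO}.

\begin{thebibliography}{99}
\bibitem{Will} C.~M.~Will, \emph{The confrontation between general relativity and experiment}, Living Rev.\ Rel.\ \textbf{17}, 4 (2014).
\bibitem{C21} D.~Coumbe, \emph{Is asymptotically Weyl-invariant gravity viable?}, arXiv:2101.06094.
\bibitem{C19} D.~Coumbe, \emph{Asymptotically Weyl-invariant gravity}, arXiv:1910.05629.
\bibitem{CR25} D.~Coumbe and A.~Rahmaty, \emph{A falsifiable alternative to general relativity}, arXiv:2505.15399.
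\bibitem{C26} D.~Coumbe, \emph{Ultraviolet closure in asymptotically Weyl-invariant gravity}, arXiv:2609.01047.
\bibitem{Sot05} T.~P.~Sotiriou, \emph{Unification of inflation and cosmic acceleration in the Palatini formalism}, arXiv:gr-qc/0509029.
\bibitem{FTT} S.~Fay, R.~Tavakol and S.~Tsujikawa, \emph{$f(R)$ gravity theories in Palatini formalism: cosmological dynamics and observational constraints}, arXiv:astro-ph/0701479.
\bibitem{SSB} A.~Stachowski, M.~Szyd{\l}owski and A.~Borowiec, \emph{Starobinsky cosmological model in Palatini formalism}, arXiv:1608.03196.
\bibitem{SS} M.~Szyd{\l}owski and A.~Stachowski, \emph{Polynomial $f(R)$ Palatini cosmology: dynamical system approach}, arXiv:1712.00822.
\bibitem{BOS} C.~Barrag\'an, G.~J.~Olmo and H.~Sanchis-Alepuz, \emph{Bouncing cosmologies in Palatini $f(R)$ gravity}, Phys.\ Rev.\ D \textbf{80}, 024016 (2009), arXiv:0907.0318.
\bibitem{BO} C.~Barrag\'an and G.~J.~Olmo, \emph{Isotropic and anisotropic bouncing cosmologies in Palatini gravity}, arXiv:1005.4136.
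\bibitem{Koi} T.~S.~Koivisto, \emph{Bouncing Palatini cosmologies and their perturbations}, arXiv:1004.4298.
\bibitem{SF} T.~P.~Sotiriou and V.~Faraoni, \emph{$f(R)$ theories of gravity}, Rev.\ Mod.\ Phys.\ \textbf{82}, 451 (2010).
\bibitem{Kam} A.~Yu.~Kamenshchik \emph{et al.}, \emph{Transformations between Jordan and Einstein frames: bounces, antigravity, and crossing singularities}, arXiv:1602.07192.
\bibitem{DS} G.~Dom\`enech and M.~Sasaki, \emph{Conformal frame dependence of inflation}, arXiv:1501.07699.
\end{thebibliography}

\end{document}
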